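# Adversarial Team Games as 2-player Games: A Shorter Proof, without Turn-Taking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carminati, Cacciamani, Ciccone and Gatti (2022) convert a sequential adversarial team game into a 2-player zero-sum game, in which a coordinator prescribes actions to the team. Their main theorem says that the coordinator's Nash equilibrium strategies yield team-maxmin equilibria with correlation. We give a shorter proof. A single relation between plans handles both directions of the equivalence, and the only substantial step compares two sequences at their first difference. The proof needs neither public turn-taking nor timeability.

## 1 Introduction

Two-player zero-sum (2p0s) games with perfect recall have a mature set of solution methods. These do not apply directly to *adversarial team games*, where players with a common payoff and different information face an opponent. If the members can correlate their plans before play, the standard solution concept is the team-maxmin equilibrium with correlation, or TMEcor (Celli & Gatti, 2018).

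Carminati et al. (2022) replace the team by a coordinator who sees what all members see and prescribes an action for each private state. They show that solving this *team-public-information* (TPI) game solves the original one. The difficulty is that the coordinator remembers its earlier prescriptions, which no member observes. One must show that this memory gives it no advantage.

**Related Work.** The proof of Carminati et al. (2022, Section 4.2 and Appendix A) traverses the two trees in parallel, once for each direction. It then derives payoff equivalence and concludes by contradiction. The second traversal assigns an action to an information set each time it meets that set, and leaves unchecked that these assignments are compatible. Qiu et al. (2024) use the same chain of statements for another conversion, also under public turn-taking.

The closest earlier argument is that of Nayyar et al. (2013, Proposition 3) for decentralized control. They give one construction in each direction, and recover past prescriptions from common information by recursive substitution. Tang et al. (2021, Lemma 1) prove the analogue for games among teams. Both models have a common clock. The underlying idea, that remembering one's own deterministic choices adds no power, goes back to the inflation of Dalkey (1953).

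For timeable games, Zhang et al. (2023) prove an equivalence for the team belief DAG, checking a map in each direction by following paths through the DAG. Carminati et al. (2026) prove one for the related belief game. These constructions also allow hidden team actions, and our theorem does not subsume those results.

**Original Contributions.** We prove the theorem of Carminati et al. (2022), and the converse announced in their introduction, using none of their lemmas. The strategy maps are theirs, and the fact that common information determines past prescriptions is due to Nayyar et al. (2013). Our contribution is to remove three parts of the argument.

- *The two separate verifications.* We define when a team plan and a coordinator plan *agree*. One check of a single move then serves both directions.
- *The recursive construction.* We never recompute past prescriptions. We only show that two histories cannot have a first differing prescription.
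- *The clock.* The public actions of the team already mark where prescriptions occur. Hence public turn-taking is unnecessary, and so is the quadratic-size padding used to enforce it.

The complete proof is in Appendix A. Appendix B discusses the hypotheses.

## 2 Preliminaries

**Adversarial Team Games.** An adversarial team game $\mathcal G$ is a finite tree whose nonterminal nodes belong to the members of a team $\mathcal T$, to an opponent, or to chance. We identify a node with the sequence of actions leading to it. Chance moves with fixed probabilities. At a leaf $z$, the team receives $u(z)$ and the opponent $-u(z)$.

The nodes of each strategic player are partitioned into information sets (infosets). We write $I(h)$ for the infoset of $h$, and $A(I)$ for the actions available at $I$. Actions identify their side: no action of a member is also an action of the opponent or of chance.

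**Strategies and Equilibria.** A *team plan* $x$ selects an action $x[I]\in A(I)$ at every infoset of every member. An *opponent plan* $y$ is defined likewise. A *strategy* is a distribution over plans. Passing to reduced plans only merges plans with identical outcomes, so we ignore the distinction.

Write $u(\mu,y)$ for the team's expected payoff. A *TMEcor* is a team strategy that maximizes
$$\operatorname{val}(\mu)=\min_y u(\mu,y).$$
We use one outside result: in a finite 2p0s game, a strategy is part of a Nash equilibrium if and only if it maximizes its owner's worst-case payoff (von Neumann, 1928).

## 3 Extensive-Form Games with Visibility

In a game *with visibility* (vEFG), each player observes a fixed subset of the actions. Two of her nodes share an infoset exactly when their subsequences of observed actions coincide.

An action is *public* if every team member observes it. Let $\operatorname{pub}(h)$ be the subsequence of public actions of $h$. Since a member observes all public actions,
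$$h,g\text{ lie in the same team infoset}\ \Longrightarrow\ \operatorname{pub}(h)=\operatorname{pub}(g).\tag{1}$$

**Definition 3.1 (Complete inflation).** A vEFG is *completely inflated* if all actions of team members are public.

Carminati et al. (2022) define the TPI game for vEFGs that are completely inflated and *public-turn-taking*, meaning that all nodes of an infoset are preceded by the same sequence of movers. We assume only complete inflation.

## 4 Team-Public-Information Conversion

### 4.1 Conversion Procedure

A node of the converted game is a node of $\mathcal G$ with a prescription attached to each team action. Throughout, $h$ and $g$ denote the nodes obtained from $h'$ and $g'$ by erasing the prescriptions.

**Definition 4.1 (TPI game).** The game $\mathcal G'$ starts at the empty sequence and unfolds as follows.

- If $h$ is a leaf, a chance node or an opponent node, then so is $h'$, with the same payoff, probabilities and actions.
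- If $h$ is a team node, then $h'$ belongs to the coordinator. It has a *menu* $M(h')$, a set of team infosets that contains $I(h)$. The coordinator picks a *prescription* $\Gamma\in\prod_{J\in M(h')}A(J)$, and the entry $(\Gamma,a)$ with $a=\Gamma[I(h)]$ is appended to $h'$.
- The opponent observes the same actions as in $\mathcal G$, and no prescriptions. She therefore has the same plans in both games.
- The coordinator's infoset at $h'$ is given by its *view*, the subsequence of entries whose action is public. Coordinator nodes with equal views have equal menus.

By complete inflation, the view retains every entry $(\Gamma,a)$. Thus
$$\text{the view at }h'\text{ is }\operatorname{pub}(h)\text{ with a prescription attached to each team action.}\tag{2}$$

This is Algorithm 1 of Carminati et al. (2022), with two cosmetic changes. We contract the one-action chance node that plays $a$ after $\Gamma$, and we omit the factor $|\mathcal T|$ in the coordinator's payoff.

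We also leave the choice of menus free. Our two requirements on them are needed for the algorithm to return a game: $\Gamma[I(h)]$ must exist, and the nodes of an infoset must offer the same actions. Both always hold if the menu is the team's public state, that is, the set of all team infosets with public sequence $\operatorname{pub}(h)$. Appendix B treats the smaller menus printed in Algorithm 1.

### 4.2 Strategic Equivalence

For a coordinator plan $\pi$, let $\pi(h')$ be the prescription it chooses at $h'$. This depends only on the view at $h'$. A node *follows* $\pi$ if each prescription in it is the one that $\pi$ chooses at that point.

**Definition 4.2 (Agreement).** A coordinator plan $\pi$ and a team plan $x$ *agree* if
$$\pi(h')[I(h)]=x[I(h)]$$
at every coordinator node $h'$ that follows $\pi$.

**Lemma 4.3.** *If $\pi$ and $x$ agree, then for every $y$ the play of $(\pi,y)$, with prescriptions erased, is distributed as the play of $(x,y)$.*

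**Lemma 4.4.** *Every team plan agrees with some coordinator plan, and every coordinator plan agrees with some team plan.*

**Definition 4.5 (Mapping functions).** Let $\rho(x)$ be a coordinator plan that agrees with $x$, and let $\sigma(\pi)$ be a team plan that agrees with $\pi$. Extend both maps to strategies by drawing a plan and applying the map to it.

Any such choices will do. They include the maps of Carminati et al. (2022), whose $\rho$ restricts $x$ to the menu and whose $\sigma$ is specified by the equalities in Definition 4.2.

A coordinator strategy and a team strategy are *realization equivalent* if, against every opponent strategy, they induce the same distribution on the leaves of $\mathcal G$ once prescriptions are erased.

**Theorem 4.6.** *Let $\mathcal G$ be a completely inflated vEFG with TPI game $\mathcal G'$. Every coordinator strategy $\mu_t$ is realization equivalent to $\sigma(\mu_t)$, and every team strategy $\mu_{\mathcal T}$ to $\rho(\mu_{\mathcal T})$. The map $\sigma$ sends the coordinator's Nash equilibrium strategies in $\mathcal G'$ to TMEcors of $\mathcal G$, and $\rho$ sends TMEcors to Nash equilibrium strategies.*

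The maps do not depend on the chance probabilities, so the equivalence also holds against each deterministic behavior of chance. If the opponent is itself a team, read $y$ as its joint plan.

## 5 Conclusions and Future Work

The TPI equivalence rests on one fact: under a fixed coordinator plan, a team infoset is reached with at most one view. The proof allows menus that depend on the view. It therefore also covers any pruning that uses the view to discard infosets that cannot contain the current node. A natural next question is how far timing assumptions can be weakened when team actions are hidden.

## A Proofs of the Results in Section 4

**Proof of Lemma 4.3.** Every node $h'$ visited under $(\pi,y)$ follows $\pi$. So the next action is $x[I(h)]$ if $h$ is a team node, $y[I(h)]$ if $h$ is an opponent node, and a draw from the distribution at $h$ if $h$ is a chance node. Play stops when $h$ is a leaf. This is the rule that generates the play of $(x,y)$. ∎

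**Proof of Lemma 4.4.** A team plan $x$ agrees with the coordinator plan that always prescribes the restriction of $x$ to the menu.

Now fix $\pi$ and a team infoset $I$. Let $h',g'$ follow $\pi$, with $h,g\in I$. By (1) and (2), their views consist of the same actions, with prescriptions attached at the same positions. If the views differed, the first two differing prescriptions would both have been chosen by $\pi$ at the same view, namely the common preceding part. This is impossible, so the views coincide and $\pi(h')=\pi(g')$.

We may therefore set $x[I]=\pi(h')[I]$ for any such $h'$, and choose $x[I]$ arbitrarily if there is none. Doing so for every $I$ gives a plan $x$ that agrees with $\pi$. ∎

**Proof of Theorem 4.6.** Averaging Lemma 4.3 over plans gives both realization equivalences. Let $\operatorname{val}'$ be the coordinator's worst-case payoff in $\mathcal G'$. Erasing prescriptions preserves payoffs, so
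$$\operatorname{val}(\sigma(\mu_t))=\operatorname{val}'(\mu_t),\qquad \operatorname{val}'(\rho(\mu_{\mathcal T}))=\operatorname{val}(\mu_{\mathcal T}).$$
Hence $\operatorname{val}$ and $\operatorname{val}'$ have the same range, and $\sigma$ and $\rho$ send maximizers to maximizers. The maximizers of $\operatorname{val}$ are the TMEcors, and those of $\operatorname{val}'$ are the coordinator's Nash equilibrium strategies. ∎

## B Information Structure and the Hypotheses

Appendix A does not use this material. The examples below are public-turn-taking and have no opponent. In each, member 2 must guess a fair chance draw, and the team receives 1 for a correct guess and 0 otherwise.

**Complete inflation is needed.** Member 1 alone sees the draw, and then chooses a bit that member 2 does not observe. The team's value is $1/2$. Algorithm 1 shows every team action to the coordinator, who obtains 1 by having member 1 copy the draw.

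**Actions must identify their side.** Chance draws $a$ or $b$, where $a$ is public and no member observes $b$. Member 1 makes a forced move, also labeled $a$, and chance then plays the letter it did not draw. Member 2 observes $aa$ in both cases, so the value is $1/2$. The coordinator learns the draw from the position of its prescription and obtains 1.

**Smaller menus.** For $P\subseteq\mathcal T$, let $\operatorname{pub}_P(h)$ be the subsequence of actions observed by all of $P$. Let $\mathcal S_P(h)$ be the set of infosets of members of $P$ on which $\operatorname{pub}_P$ equals $\operatorname{pub}_P(h)$.

Carminati et al. (2021) use the menu $\mathcal S_{\mathcal T}(h)$, which always fits Definition 4.1. Carminati et al. (2022) print $\mathcal S_{\mathcal T_I}(h)$, where $I=I(h)$ and $\mathcal T_I$ is the set of members who can move at or after $I$. Theorem 4.6 covers this choice whenever the algorithm returns a game.

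These smaller menus can, however, differ at nodes with equal views. The natural repair is to show the menu to the coordinator. Our proof covers this reading too, provided that it is public who can still move, as in poker.

**Proposition B.1.** *Use the menus $\mathcal S_{\mathcal T_I}(h)$, and let the coordinator's infoset be given by its view and its menu. If $\mathcal T_{I(h)}$ depends only on $\operatorname{pub}(h)$, then Theorem 4.6 still holds.*

*Proof.* Only the inference from equal views to equal prescriptions in Lemma 4.4 needs checking. Let $h,g$ lie in one infoset of member $p$. Let $h_k,g_k$ be the $k$-th team nodes on the paths to them, endpoints included. It suffices to show that $h_k$ and $g_k$ have the same menu.

Cut the equal sequences $\operatorname{pub}(h)$ and $\operatorname{pub}(g)$ just before their $k$-th team action, making no cut for the last $k$. This gives $\operatorname{pub}(h_k)=\operatorname{pub}(g_k)$. So both nodes have the same set $P$ of members who can still move, and $p\in P$.

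Since $p\in P$, we have $\operatorname{pub}_P(h)=\operatorname{pub}_P(g)$. These sequences contain all team actions of $h$ and $g$, so the same cut gives $\operatorname{pub}_P(h_k)=\operatorname{pub}_P(g_k)$. Hence $\mathcal S_P(h_k)=\mathcal S_P(g_k)$. ∎

Without such a condition, the repaired statement is false. Let chance draw a bit $b$, seen only by member 1, and then an independent bit seen only by members 1 and 2. Member 1 makes a forced move, member 2 guesses $b$, and member 3 makes a forced move only if $b=0$. All team actions are public. The first menu contains four infosets if $b=0$ and two if $b=1$. A coordinator who sees the menu thus obtains 1, whereas the team's value is $1/2$.
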